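# A zero–one law for the Fourier coefficients of normalized Cauchy transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limani proved that for every Orlicz condition stronger than square summability there is a normalized Cauchy transform whose range contains no nonzero function with coefficients satisfying that condition. We characterize all symbols with this property, up to a Möbius change of variable, by an explicit entropy criterion. If the criterion fails, no Möbius image of the symbol has the property. If it holds, every image outside a parameter set of Hausdorff dimension zero has it. We deduce Limani's theorem with optimal entropy bounds, and a Korenblum–Roberts theorem for $\ell^p_A$. We also show that the exceptional set cannot be removed, which answers a question of Dayan and Seco in the negative.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on $\mathbb T$ and write $|E|=m(E)$. Distances on $\mathbb T$ are measured in normalized arc length. For a measure $\sigma$ put
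$$\mathcal C\sigma(z)=\int\frac{d\sigma(\zeta)}{1-\bar\zeta z},\qquad H[\sigma](z)=\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta).$$
For singular $\nu\ge0$ let $S_\nu=e^{-H[\nu]}$.

A holomorphic map $b:\mathbb D\to\mathbb D$ has a Clark measure $\mu_b$, defined by $\operatorname{Re}\frac{1+b}{1-b}=\operatorname{Re}H[\mu_b]$. Its normalized Cauchy transform is $V_bg=(1-b)\,\mathcal C(g\mu_b)$. We study the ranges
$$\mathcal R(b)=V_bL^1(\mu_b),\qquad \mathcal H(b)=V_bL^2(\mu_b).$$
The second is the de Branges–Rovnyak space. For inner $b$ it is the model space $K_b=H^2\ominus bH^2$.

Let $\ell^\Phi_A$ be the class of holomorphic $f$ on $\mathbb D$ with $\sum\Phi(|\hat f(n)|)<\infty$.

### 1.1 Known results

**Theorem (Limani [L1]).** *If $\Phi$ is a Young function with $\Phi(t)/t^2\to\infty$ as $t\to0$, there is $b$ with $\mathcal R(b)\cap\ell^\Phi_A=\{0\}$. The measure $\mu_b$ can be taken singular or absolutely continuous.*

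The preprint of [L1] writes the transform as $\mathcal C(g\mu)/\mathcal C\mu$. This agrees with $V_b$ when $b(0)=0$, but it always fixes constants. The theorem is therefore to be read for $V_b$, as in its de Branges–Rovnyak formulation in [L1]. Section 6 also covers the quotient.

Limani's singular examples are functions $S_\nu$ built from the very smooth measures of [AFS]. For $1<q<2$ and $p=q/(q-1)$, the Hahn–Banach theorem shows that $K_{S_\nu}\cap\ell^q_A=\{0\}$ exactly when $S_\nu$ is cyclic for the shift on $\ell^p_A$.

Dayan and Seco [DS] proved cyclicity when $|\nu(I)-\nu(I')|\le C|I|/\sqrt{\log(e/|I|)}$ for adjacent arcs of equal length. These measures, like Limani's, vanish on all sets of Hausdorff dimension less than one. Dayan and Seco also observed that it is necessary for $\nu$ to vanish on Beurling–Carleson sets, and asked whether this suffices [DS, Question 1].

Further constructions of uniqueness sets and of simultaneous approximation appear in [LP] and [CEZ]. Geometric characterizations are known when $\ell^\Phi_A$ is replaced by a smoothness class, or dually by a growth class [Ko, R, Kh, L2, BLM, M]. I know of none for $\ell^q_A$ or $\ell^\Phi_A$.

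### 1.2 New results

Call $\Phi$ **admissible** if $\Phi(0)=0$ and
$$\Phi(t)=t^2\exp\omega\big(\log^+(1/t)\big),$$
where $\omega:[0,\infty)\to[0,\infty)$ is concave, increasing and unbounded, with $\omega(s)\le s$. Near $0$ this includes $t^q$ for $1\le q<2$. It also includes functions comparable to $t^2\log^\gamma(1/t)$ for each $\gamma>0$.

Every nondecreasing $\Psi\ge 0$ with $\Psi(t)/t^2\to\infty$ satisfies $\ell^\Psi_A\subset\ell^\Phi_A$ for some admissible $\Phi$. To see this, take $0=s_0<s_1<\cdots$ with increasing increments, all at least $1$, such that $e^{2s}\Psi(e^{-s})\ge e^{k+1}$ for $s\ge s_k$, $k\ge1$. Then interpolate $\omega(s_k)=k$ linearly.

A nonempty closed set $E\subset\mathbb T$ is a **$\Phi$-set** if
$$\sum_I|I|\log\frac{\Phi(|I|)}{|I|^2}<\infty,$$
the sum being over its complementary arcs. Positive measure is allowed. For $\Phi(t)=t^q$ this is the Beurling–Carleson condition.

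Let $w:\mathbb T\to[0,1]$ be measurable. The pair $(b,w)$ is **$\Phi$-diffuse** if:

- **(D1)** $b$ has no zeros in $\mathbb D$;
- **(D2)** the measure $\nu_b$ of the singular inner factor of $b$ vanishes on every $\Phi$-set of Lebesgue measure zero;
- **(D3)** $\int_E\log w\,dm=-\infty$ for every $\Phi$-set $E$ of positive measure.

Put $\Delta=1-|b|^2$ on $\mathbb T$, $\Sigma=\{\Delta>0\}$, and $\varphi_a(z)=(z+a)/(1+\bar az)$ for $a\in\mathbb D$.

**Theorem A.** *Let $\Phi$ be admissible and $b:\mathbb D\to\mathbb D$ holomorphic. Let $(\mathcal X,w)$ be either $(\mathcal R,1_\Sigma)$ or $(\mathcal H,\Delta^{1/2})$.*

1. *If $(b,w)$ is not $\Phi$-diffuse, then $\mathcal X(b\circ\varphi_a)\cap\ell^\Phi_A\ne\{0\}$ for every $a\in\mathbb D$.*
2. *If $(b,w)$ is $\Phi$-diffuse, then $\mathcal X(b\circ\varphi_a)\cap\ell^\Phi_A=\{0\}$ for every $a\in\mathbb D$ outside a set of Hausdorff dimension zero.*

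No regularity of $b$ is assumed. For $b=S_\nu$ the criterion is just (D2).

**Corollary B.** *For a singular measure $\nu\ge0$ the following are equivalent.*

1. *$\nu$ vanishes on all Beurling–Carleson sets of measure zero.*
2. *$S_\nu\circ\varphi_a$ is cyclic in $\ell^p_A$ for some $a$ and some $p\in(2,\infty)$.*
3. *For all $a$ outside a set of Hausdorff dimension zero, $S_\nu\circ\varphi_a$ is cyclic in every $\ell^p_A$ with $2<p<\infty$.*

The next theorem contains Limani's and gives the optimal entropy of the examples.

**Theorem C.** *Let $\Phi$ be admissible, and let $\eta:(0,1]\to(0,\infty)$ be nondecreasing with $\eta(0+)=0$. There are symbols $b_1,b_2$ with $\mathcal R(b_i)\cap\ell^\Phi_A=\{0\}$, and compact sets $E_1,E_2$ whose complementary arcs satisfy*
$$\sum_I\eta(|I|)\,|I|\log\frac{\Phi(|I|)}{|I|^2}<\infty,$$
*with the following properties.*

1. *$b_1=S_\nu$, where $\nu$ is supported on $E_1$ and $\dim_HE_1=0$. In particular $\mu_{b_1}$ is singular.*
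2. *$b_2$ is outer and $\mu_{b_2}$ is equivalent to $m|_{E_2}$.*

*Both assertions are false for $\eta\equiv1$.*

**Theorem D.** *For every admissible $\Phi$ and every countable $Y\subset\mathbb D$, there is a singular measure $\nu\ge0$ vanishing on all $\Phi$-sets of measure zero such that $K_{S_\nu\circ\varphi_a}\cap\ell^1_A\ne\{0\}$ for all $a\in Y$.*

Since $\ell^1_A\subset\ell^\Phi_A$, the exceptional set in Theorem A can be dense. Thus no Möbius invariant condition can characterize the property at the single parameter $a=0$. Taking $\omega(s)=s$ and $Y=\{0\}$ answers the $\ell^p_A$ question of Dayan and Seco negatively for every $p$. I do not know whether "dimension zero" can be replaced by a smaller class of exceptional sets.

The main new tool is Proposition 5. It shows that a typical Möbius map turns a growth estimate into an Orlicz estimate on Taylor coefficients. Propositions 6 and 7 are versions of known results on growth and smoothness classes, and we prove them in the form we need.

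## 2. Preliminaries

Fix an admissible $\Phi$. For $x\ge1$ and $0<t\le1$ put
$$L(x)=e^{\omega(\log x)},\qquad\Lambda(t)=\omega(\log(e/t)),\qquad\kappa(t)=t\Lambda(t).$$
The function $\omega$ is subadditive and $\omega(s)/s$ is nonincreasing. This gives the following facts.

- $L(x)\le x$. Also $L(x^c)\ge L(x)^c$ for $0<c\le1$, with the reverse inequality for $c\ge1$.
- $\Lambda$ is decreasing with $\Lambda(0+)=\infty$, and $\kappa$ is increasing with $\kappa(0+)=0$.
- For $0<s,t\le1$,
$$\Lambda(st)\le\Lambda(t)\big(1+\log(1/s)\big).\tag{1}$$

We have $\ell^1_A\subset\ell^\Phi_A\subset H^2$. We shall use the finite blocks
$$B_k=\{n\ge1:2^k\le L(n)<2^{k+1}\},\qquad k\ge0.$$

For a nonempty closed $E$ let $d_E=\operatorname{dist}(\cdot,E)$, and let $\operatorname{Ent}(E)=\sum_I\kappa(|I|)$, summed over the complementary arcs. Then $E$ is a $\Phi$-set exactly when $\operatorname{Ent}(E)<\infty$. By (1), $\int_0^t\Lambda\le2\kappa(t)$, so
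$$\operatorname{Ent}(E)\le\int_{\mathbb T\setminus E}\Lambda(d_E)\,dm\le4\operatorname{Ent}(E).\tag{2}$$
In particular, if $E$ is a $\Phi$-set and $E^t=\{d_E\le t\}$, then
$$|E^t\setminus E|\,\Lambda(t)\to0\qquad(t\to0).\tag{3}$$

Möbius maps are bi-Lipschitz on $\mathbb T$, so they preserve $\Phi$-sets. The measure $\nu_{b\circ\varphi_a}$ is equivalent to the pullback of $\nu_b$. Hence $(b,w)$ is $\Phi$-diffuse if and only if $(b\circ\varphi_a,w\circ\varphi_a)$ is.

**Lemma 1.** *Suppose that, for a sequence $t_k\to0$, a measure $\nu\ge0$ is carried by closed arcs of length $t_k$ with disjoint interiors, each of mass at most $\kappa(t_k)$. Then $\nu$ vanishes on every $\Phi$-set $E$ of measure zero.*

*Proof.* At most $|E^{t_k}|/t_k$ of these arcs meet $E$. So $\nu(E)\le|E^{t_k}|\Lambda(t_k)\to0$ by (3). ∎

For $p=1,2$, let $\mathcal N_p(b,w)$ be the set of $f\in H^2$ for which there is $u\in L^p(m)$ with
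$$\langle bh,f\rangle=\int huw\,dm\qquad\text{for all }h\in H^\infty.$$
For $p=2$ this says that $P_+(\bar bf)\in P_+(wL^2)$, where $P_+$ is the Riesz projection. The standard description of de Branges–Rovnyak spaces [S, Chapters II–III] is
$$\mathcal H(b)=\mathcal N_2(b,\Delta^{1/2}).\tag{4}$$

**Lemma 2.** $\ \mathcal N_2\big(b,\tfrac12|1-b|1_\Sigma\big)\subset\mathcal R(b)\cap H^2\subset\mathcal N_1(b,1_\Sigma)$.

*Proof.* The absolutely continuous part of $\mu_b$ has density $\Delta/|1-b|^2$.

For the first inclusion, suppose that $P_+(\bar bf)=P_+((1-\bar b)v)$, where $v\in L^2$ vanishes off $\Sigma$. Since $vm\ll\mu_b$, the function $f_0=(1-b)P_+v$ lies in $\mathcal R(b)$. From $\bar b(1-b)=\Delta-(1-\bar b)$ we get $P_+(\bar b(f+f_0))=P_+(\Delta P_+v)$. By (4), $f+f_0\in\mathcal H(b)\subset\mathcal R(b)$. Hence $f\in\mathcal R(b)$.

For the second, let $f=(1-b)\mathcal C\sigma\in H^2$ with $\sigma\ll\mu_b$. The density $s$ of the absolutely continuous part of $\sigma$ vanishes off $\Sigma$. The function $k=\sum_{n\ge1}\overline{\hat\sigma(-n)}z^n$ is a Cauchy transform, so it lies in $H^{1/2}$. Since $\mathcal C\sigma+\bar k$ is the Poisson integral of $\sigma$, we have $k=\bar s-\bar f/(1-\bar b)$ a.e. Using $1-b=\Delta-b(1-\bar b)$, we obtain
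$$(1-b)k=b\bar f-u,\qquad u=\frac{\Delta\bar f}{1-\bar b}-(1-b)\bar s.$$
As $\Delta\le2|1-b|$, the function $u$ is integrable, and it vanishes off $\Sigma$. By Smirnov's theorem $(1-b)k\in zH^1$. Therefore $\int h(b\bar f-u)\,dm=0$ for all $h\in H^\infty$. ∎

## 3. Taylor coefficients after a Möbius map

The operator
$$U_af=\frac{\sqrt{1-|a|^2}}{1+\bar az}\,f\circ\varphi_a$$
is unitary on $H^2$, with inverse $U_{-a}$. Put $e_{a,n}=U_{-a}z^n$, so that $\widehat{U_af}(n)=\langle f,e_{a,n}\rangle$.

The $n^{-1/3}$ decay of the coefficients of powers of a Blaschke factor is well known; see [SZ]. We need its dependence on the parameter.

**Lemma 3.** *For distinct $a,a'$ with $|a|,|a'|\le r<1$, and for $n\ge1$ and $k\ge0$,*
$$|\langle e_{a,n},e_{a',k}\rangle|\le C_r\,(n|a-a'|)^{-1/3}.$$

*Proof.* The inner product is the $k$th coefficient of $(\phi')^{1/2}\phi^n$, where $\phi=\varphi_{-a}\circ\varphi_{a'}$. The zero of $\phi$ has modulus $\rho=|a-a'|/|1-\overline{a'}a|$, and $|a-a'|/2\le\rho\le2r/(1+r^2)$. After a rotation we must estimate
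$$\frac1{2\pi}\int_{-\pi}^\pi\frac{\sqrt{1-\rho^2}}{1-\rho e^{it}}\,e^{i(n\gamma(t)-kt)}\,dt,\qquad\gamma'(t)=\frac{1-\rho^2}{|1-\rho e^{it}|^2}.$$
The amplitude has $C^1$ norm at most $C_r$, and $|\gamma''(t)|\ge c_r\rho|\sin t|$.

We may assume $n\rho\ge1$. Put $\delta=(n\rho)^{-1/3}$. By van der Corput's second derivative estimate [St, VIII.1.2], the two intervals $\delta\le|t|\le\pi-\delta$ contribute at most $C_r(n\rho\delta)^{-1/2}=C_r\delta$. The remaining set has length $4\delta$. ∎

The next proof uses the Halász–Montgomery large values argument.

**Lemma 4.** *Let $0<\theta<1/36$, $r<1$ and $N\ge N_0(\theta,r)$. If $F\in H^\infty$ and $|F(z)|\le6(1-|z|)^{-\theta}$, then the set*
$$X(F,N)=\big\{|a|\le r:\ |\widehat{U_aF}(n)|>n^{-\theta}\text{ for some }N\le n<2N\big\}$$
*is covered by at most $288N^{6\theta}$ discs of radius $N^{-1/2}$.*

*Proof.* Put $F_*(z)=F((1-N^{-2})z)$, so that $\|F_*\|_2\le6N^{2\theta}$.

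If $|z|=1-1/N$ and $|a|\le r$, then $|\varphi_a(z)|\le1-c_r/N$. On the disc of that radius, Cauchy's estimate gives $|F'|\le C_rN^{1+\theta}$. Hence $|U_a(F-F_*)(z)|\le C_rN^{\theta-1}$ for $|z|=1-1/N$. The coefficients of $U_a(F-F_*)$ of index below $2N$ are therefore $O_r(N^{\theta-1})$.

Let $a_1,\dots,a_M\in X(F,N)$ have mutual distances at least $N^{-1/2}$. For large $N$ there are $n_i\in[N,2N)$ with $|\langle F_*,e_{a_i,n_i}\rangle|\ge\frac12N^{-\theta}$. For suitable unimodular $c_i$, Lemma 3 gives
$$\tfrac12MN^{-\theta}\le\|F_*\|_2\Big\|\sum_ic_ie_{a_i,n_i}\Big\|_2\le6N^{2\theta}\big(M+C_rM^2N^{-1/6}\big)^{1/2}.$$
Thus $M\le144N^{6\theta}+144C_rN^{6\theta-1/6}M$. Since $6\theta<1/6$, we get $M\le288N^{6\theta}$ for large $N$. A maximal separated family gives the cover. ∎

**Proposition 5.** *Suppose that $F_j\in H^\infty$, that $F_j\to0$ locally uniformly, and that*
$$|F_j(z)|\le2\exp\big(\Lambda(1-|z|)/j\big).\tag{5}$$
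*After passing to a subsequence, there is a set $X\subset\mathbb D$ of Hausdorff dimension zero such that*
$$\sum_{n\ge0}|x_n|\,|\widehat{U_aF_j}(n)|\to0\qquad(j\to\infty)\tag{6}$$
*for all $a\notin X$ and all sequences with $\sum\Phi(|x_n|)<\infty$.*

*Proof.* Write $c_{j,n}(a)=\widehat{U_aF_j}(n)$. Passing to a subsequence and relabelling preserves (5). So we may assume that
$$|c_{j,n}(a)|\le2^{-j}\qquad\text{for }n<2^j,\ |a|\le1-1/j.\tag{7}$$
Let $X$ be the set of $a$ for which (6) fails for some such sequence. Fix $r<1$ and $0<\theta<1/36$. It suffices to show that $X\cap\{|a|\le r\}$ has zero $14\theta$-dimensional Hausdorff measure.

Since $\Lambda(t)\le\log(e/t)$, Lemma 4 applies to $F_j$ when $j\ge1/\theta$. Put
$$Z=\limsup_{j\to\infty}\ \bigcup_{k\ge j}X(F_j,2^k).$$
For the discs covering $X(F_j,2^k)$, the $14\theta$-th powers of the radii sum to at most $288\cdot2^{-k\theta}$. Since $\sum_j\sum_{k\ge j}2^{-k\theta}<\infty$, the set $Z$ has zero $14\theta$-dimensional measure.

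Let $|a|\le r$ and $a\notin Z$. We prove (6). By (7) and the definition of $Z$, for all large $j$,
$$|c_{j,n}(a)|\le n^{-\theta}\qquad\text{for all }n\ge1.\tag{8}$$
Parseval's identity on $|z|=1-1/(2N)$, together with (5) and subadditivity of $\omega$, gives $\sum_{n\le N}|c_{j,n}(a)|^2\le C_aL(N)^{2/j}$. Hence
$$\sum_{n\in B_k}|c_{j,n}(a)|^2\le C_a2^{2k/j}.\tag{9}$$

Each individual term in (6) tends to zero. If $n\ge1$ and $|x_n|>n^{-\theta}$, then (8) bounds the term by $|x_n|^2$. The sum of these terms tends to zero by dominated convergence.

If $|x_n|\le n^{-\theta}$, then $\Phi(|x_n|)\ge|x_n|^2L(n)^\theta$. So the sum of $|x_n|^2$ over such $n\in B_k$ is at most $C2^{-k\theta}$. By (9) and Cauchy–Schwarz, these indices contribute at most
$$C2^{k/j-k\theta/2}\le C2^{-k\theta/4}\qquad(j\ge4/\theta).$$
Dominated convergence in $k$ finishes the proof. ∎

## 4. Approximation for diffuse pairs

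The following result belongs to the theory of Korenblum, Roberts and Khrushchev; compare [Ko, R, Kh, M]. A shortest path construction takes the place of Korenblum's linear programming argument.

**Proposition 6.** *If $(b,w)$ is $\Phi$-diffuse, there are $h_j\in H^\infty$ such that $\|h_jw\|_{L^\infty}\to0$, $bh_j\to1$ locally uniformly, and*
$$|b(z)h_j(z)|\le\exp\big(\Lambda(1-|z|)/j\big).$$

*Proof.* By (D1), $b=ce^{-H[\beta]}$ with $|c|=1$ and $\beta=\nu_b+\log(1/|b|)\,m$. Put
$$\varepsilon=\frac1{10j},\qquad\tau=\beta+\varepsilon^{-1}m,\qquad v=\log\frac1w.$$
By (D2), $\tau$ vanishes on $\Phi$-sets of measure zero. In particular it has no atoms.

Parametrize $\mathbb T$ by $[0,1]$. For $T\in\mathbb N$ let $\sigma_T=\min(v,T)\,m-\tau$, and give an interval $I$ the cost
$$c_T(I)=\min\{\sigma_T(I),\ \varepsilon\kappa(|I|)\}.$$
Let $p_T(x)$ be the infimum of the total cost over finite partitions of $[0,x]$ into intervals, with $p_T(0)=0$. For $x<y$,
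$$-\tau([x,y])\le p_T(y)-p_T(x)\le c_T([x,y]).\tag{10}$$
The upper bound follows by appending $[x,y]$ to a partition. For the lower bound, cut a partition of $[0,y]$ at $x$. Then use $c_T(I)\ge-\tau(I)$, and $c_T([s,t])\ge c_T([s,x])-\tau([x,t])$ for $s<x<t$.

*Claim: $p_T(1)\ge-\varepsilon$ for some $T$.*

Otherwise, for each $T$ choose a partition of cost less than $-\varepsilon$. Remove from $\mathbb T$ the interiors of those of its intervals whose cost equals $\varepsilon\kappa(|I|)$. The remaining nonempty closed set $E_T$ satisfies
$$\int_{E_T}\min(v,T)\,dm+\varepsilon\operatorname{Ent}(E_T)+\varepsilon\le\tau(E_T)\le\tau(\mathbb T).\tag{11}$$
Along a subsequence, the Hausdorff distance $\delta_T$ from $E_T$ to some closed set $E$ tends to zero. By (2), (11) and Fatou's lemma, $E$ is a $\Phi$-set. When $\delta_T>0$, (2) also gives $|E\setminus E_T|\Lambda(\delta_T)\le4\operatorname{Ent}(E_T)$. Hence $|E\setminus E_T|\to0$.

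It follows from (11) that $\int_E\min(v,T_0)\,dm\le\tau(\mathbb T)$ for each fixed $T_0$. So $\int_Ev\,dm<\infty$. By (D3), $|E|=0$, and therefore $\tau(E)=0$. But $\tau(E)\ge\limsup\tau(E_T)\ge\varepsilon$. This contradiction proves the claim.

Fix such a $T$. By (10), the function $p_T(x)+\tau([0,x])$ is Lipschitz, and its derivative $u$ satisfies $0\le u\le\min(v,T)$. The measure $\sigma=um-\tau$ then satisfies
$$\sigma(\mathbb T)\ge-\varepsilon,\qquad\sigma(I)\le2\varepsilon\kappa(|I|)\quad\text{for every arc }I.$$
The factor $2$ allows for arcs containing the endpoint of the parametrization.

Set $h_j=\bar c\exp(H[um]-1/\varepsilon)$. Then $h_j\in H^\infty$, $|h_j|w\le e^{-1/\varepsilon}$ a.e., and $bh_j=e^{H[\sigma]}$.

Let $z\ne0$, $\delta=1-|z|$ and $\rho(\zeta)=\operatorname{dist}(\zeta,z/|z|)$. The superlevel sets of the Poisson kernel $P_z$ are arcs $I$ centred at $z/|z|$, and for these $\kappa(|I|)\le\int_I\Lambda(\rho)\,dm$. Integrate over the levels, and use (1) and $P_z\le2/\delta$:
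$$\int P_z\,d\sigma\le2\varepsilon\int P_z\Lambda(\rho)\,dm\le2\varepsilon\Lambda(\delta)\Big(1+\frac2\delta\int\log^+\frac\delta\rho\,dm\Big)\le10\varepsilon\Lambda(\delta).$$
This is the required growth bound.

The functions $bh_j$ thus form a normal family. Since $(bh_j)(0)\ge e^{-\varepsilon}$, every limit $F$ has $|F|\le1$ and $F(0)=1$. Hence $bh_j\to1$. ∎

## 5. Pairs that are not diffuse

Here we adapt the constructions of smooth functions in [LM1, LM2].

**Proposition 7.** *If $(b,w)$ is not $\Phi$-diffuse, then $\mathcal N_2(b,w)\cap\ell^\Phi_A\ne\{0\}$.*

*Proof.* If $b(\lambda)=0$, take $(1-\bar\lambda z)^{-1}$. Otherwise some $\Phi$-set $E$ violates (D2) or (D3). If $E=\mathbb T$, replace it by a semicircle. Write $d=d_E$.

Divide $\mathbb T\setminus E$ into Whitney arcs $J$ with $|J|=\operatorname{dist}(J,E)$, and let $\xi_J$ be their midpoints. By (1) and (2), $\sum\kappa(|J|)<\infty$. Define
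$$\psi(z)=\sum_J\frac{\kappa(|J|)}{1+|J|-\bar\xi_Jz}.$$
This function is holomorphic across $\mathbb T\setminus E$. Each term has positive real part on $\overline{\mathbb D}$. By monotone convergence $\operatorname{Re}\psi$ is the Poisson integral of an integrable function, so $e^{-\psi}$ is outer.

On $J$, the term indexed by $J$ has real part at least $\Lambda(|J|)/(1+\pi)^2\ge\Lambda(d)/18$. On $\mathbb T$ every denominator has modulus at least $cd$, so $|\psi'|\le Cd^{-2}$.

If $E$ violates (D2), put $S=S_{\nu_b|E}$ and $O=1$. If $E$ violates (D3), put $S=1$ and $O=\exp H[1_E\log w\cdot m]$. In both cases set
$$g=e^{-108\psi}O,\qquad G=1_{\mathbb T\setminus E}\,S\,\overline{zg},\qquad f=P_+G.$$
Since $b/S\in H^\infty$, every $h\in H^\infty$ satisfies
$$\langle bh,f\rangle=\int_{\mathbb T\setminus E}\frac bS\,hzg\,dm=-\int_E\frac bS\,hzg\,dm.$$
As $|g|\le w$ a.e. on $E$, this shows that $f\in\mathcal N_2(b,w)$.

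If $f=0$, then $\bar G\in zH^2$. In the first case the nonconstant inner function $S$ would divide the outer function $g$. In the second, a nonzero $H^2$ function would vanish on a set of positive measure. So $f\ne0$.

It remains to estimate the coefficients. Regard $G$ as a function on $\mathbb R/\mathbb Z$. It vanishes on $E$, and off $E$ it satisfies $|G|\le e^{-6\Lambda(d)}$ and $|G'|\le Cd^{-2}$. Use the first bound when $d(x)\le t^{1/8}$ and the second otherwise. For small $t>0$ this gives
$$|G(x+t)-G(x)|\le2e^{-6\Lambda(2t^{1/8})}+Ct^{3/4}\le CL(1/t)^{-3/4}.$$
Averaging Parseval's identity over $0<t<1/N$ yields $\sum_{n\ge N}|\hat f(n)|^2\le CL(N)^{-3/2}$. Summing over the blocks $B_k$, we get $\sum_{n\ge1}|\hat f(n)|^2L(n)^{5/4}<\infty$.

If $|\hat f(n)|\ge n^{-5/4}$, then $\Phi(|\hat f(n)|)\le|\hat f(n)|^2L(n)^{5/4}$. Otherwise $\Phi(|\hat f(n)|)\le n^{-5/4}$. Hence $f\in\ell^\Phi_A$. ∎

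## 6. Proofs of Theorem A and Corollary B

*Part 1.* By Möbius invariance of diffuseness we may take $a=0$. For $\mathcal H$, apply (4) and Proposition 7. For $\mathcal R$, note that $\log|1-b|\in L^1$. Thus (D3) is the same condition for $1_\Sigma$ and for $\frac12|1-b|1_\Sigma$. Now apply Proposition 7 and Lemma 2.

*Part 2.* Take $h_j$ from Proposition 6 and apply Proposition 5 to $F_j=bh_j-1$. Let $a\notin X$ and $f\in\mathcal X(b\circ\varphi_a)\cap\ell^\Phi_A$.

By (4) or Lemma 2, $f\in\mathcal N_1(b\circ\varphi_a,w\circ\varphi_a)$. Since $U_a(bh_j)=(b\circ\varphi_a)\,U_ah_j$, for each $k\ge0$ we have
$$|\langle z^kU_a(bh_j),f\rangle|\le C_{a,f}\|h_jw\|_{L^\infty}\to0.$$
By (6) with $x_n=\hat f(n+k)$, also $\langle z^kU_aF_j,f\rangle\to0$. Subtracting gives $\langle z^kU_a1,f\rangle=0$ for all $k\ge0$. Since $U_a1$ is invertible in $H^\infty$, we conclude that $f=0$. ∎

Corollary B follows from the duality recalled in §1.1. Apply Theorem A with $\omega(s)=(2-q)s$, and take the union of the exceptional sets over a sequence $q\uparrow2$. ∎

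*Remark.* Suppose that $(b,1_\Sigma)$ is $\Phi$-diffuse, $a\notin X$, and $\mu$ is the Clark measure of $z\cdot(b\circ\varphi_a)$. Let $f=\mathcal C(g\mu)/\mathcal C\mu\in\ell^\Phi_A$ with $g\in L^1(\mu)$. Lemma 2 puts $(f-f(0))/z$ in $\mathcal N_1(b\circ\varphi_a,1_\Sigma\circ\varphi_a)$. The proof above then shows that $f$ is constant.

## 7. Proof of Theorem C

For $\eta\equiv1$ the sets $E_i$ would be $\Phi$-sets, violating (D2) and (D3) respectively. So the last assertion follows from Theorem A(1).

Put $\eta_1(t)=\eta(\min(2t,1))$. We construct symbols with $(b,1_\Sigma)$ diffuse, and corresponding sets with $\sum_I\eta_1(|I|)\kappa(|I|)<\infty$. We then replace $b$ by $b\circ\varphi_a$ and $E$ by $\varphi_{-a}(E)$, for a nonexceptional $a$ with $|a|<1/3$. Since $\varphi_{-a}$ is $2$-Lipschitz on $\mathbb T$, this gives the theorem.

**The singular case.** Start with $M_0=1$ closed arc of length $t_0=1/2$. Suppose generation $k-1$ consists of $M_{k-1}$ closed arcs of length $t_{k-1}$ with disjoint interiors. For small $t_k$ put $n_k=\lceil1/(M_{k-1}\kappa(t_k))\rceil$. Then $n_kt_k\to0$ as $t_k\to0$. Choose $t_k$ so small that
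$$2n_kt_k<t_{k-1},\quad M_{k-1}\kappa(t_k)\le1,\quad M_{k-1}(n_kt_k)^{1/k}\le1/k,\quad\eta_1(t_k)\le2^{-k}.$$
In each arc keep the two end subarcs of length $n_kt_k$, and cut each into $n_k$ equal parts. This is generation $k$. It has $M_k=2n_kM_{k-1}$ arcs, and $2\le M_k\kappa(t_k)\le4$.

The limit set $E$ has dimension zero by the third condition. Let $\nu$ be the probability measure on $E$ giving mass $1/M_k$ to each arc of generation $k$. By Lemma 1, $(S_\nu,0)$ is $\Phi$-diffuse.

Each arc of generation $k\ge1$ produces one complementary arc of $E$, of length at most $t_k$. Together these contribute at most $4\cdot2^{-k}$ to $\sum\eta_1\kappa$.

**The absolutely continuous case.** Start with a semicircle. At stage $k$, cut the remaining arcs, which have equal lengths, into cells of length $t_k$. From each cell remove the concentric open arc of length $t_k/\Lambda(t_k)$. Choose $t_k$ so that $\Lambda(t_k)\ge4^k$ and $\eta_1(t_k)\le2^{-k}$.

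The limit set $E$ has positive measure. We have $t_k/\Lambda(t_k)\ge t_k^2$ and $\Lambda(t_k^2)\le2\Lambda(t_k)$. So each arc $I$ removed at stage $k$ has $\kappa(|I|)\le2t_k$, and stage $k$ contributes at most $2\cdot2^{-k}$ to $\sum\eta_1\kappa$.

Let $F$ be a $\Phi$-set with $|F\setminus E|=0$. The cells of stage $k$ that meet $F$ have total length at least $|F|$. Their removed parts lie in $F^{t_k}\setminus F$, up to a null set. By (3),
$$|F|\le\Lambda(t_k)\,|F^{t_k}\setminus F|\to0.$$
Thus $1_E$ satisfies (D3).

Finally put
$$Q=i\exp\Big(-\frac{i\pi}4H[1_Em]\Big),\qquad b=\frac{Q-1}{Q+1}.$$
The function $Q$ takes values in the sector $\pi/4\le\arg Q\le\pi/2$. So $|b|$ is bounded below, $b$ is outer, and $Q\in H^1$. Hence $\mu_b=\operatorname{Re}Q\cdot m$. This density is positive a.e. on $E$ and zero a.e. off $E$. Therefore $\Sigma=E$ up to a null set, and $(b,1_\Sigma)$ is $\Phi$-diffuse. The same reasoning for $Q\circ\varphi_a$ shows that $\mu_{b\circ\varphi_a}$ is equivalent to $m|_{\varphi_{-a}(E)}$. ∎

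## 8. Proof of Theorem D

We repeatedly spread atoms along fine arithmetic progressions, while barely changing a function in the model space. The use of $z\mapsto z^N$ to preserve coefficient norms is classical. See [LP] for a related construction for sets of positive measure and exponents $q>1$.

Write $z=e(x)=e^{2\pi ix}$. Let $A(\mathbb T)$ and $A(\mathbb T^2)$ be the algebras of absolutely convergent Fourier series. They contain $C^1(\mathbb T)$ and $C^2(\mathbb T^2)$, respectively, with continuous inclusions. For finitely supported $\nu$,
$$S_\nu=e^{-i\tilde\nu}\ \text{ on }\mathbb T,\qquad\tilde\nu(x)=\int\cot\pi(x-y)\,d\nu(y).$$

Call $(\nu,g)$ an *atomic pair* if $\nu$ is a nonzero, finitely supported positive measure and $g\in C^\infty(\mathbb T)\cap zH^2$ vanishes to order at least $8$ at each atom. Then $G_{\nu,g}=S_\nu\bar g$ belongs to $C^3(\mathbb T)$, and $P_+G_{\nu,g}\in K_{S_\nu}$.

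**Lemma 8.** *Let $(\nu,g)$ be an atomic pair, $\varepsilon>0$, and $\mathcal O$ a weak-star open neighbourhood of $\nu$ among positive measures. For all large $N$ there is an atomic pair $(\nu',g')$ with $\nu'\in\mathcal O$, $\|G_{\nu',g'}-G_{\nu,g}\|_{A(\mathbb T)}<\varepsilon$, and*
$$\nu'\big([\tfrac jN,\tfrac{j+1}N]\big)<\kappa(1/N)\qquad(0\le j<N).\tag{12}$$

*Proof.* Write $G=G_{\nu,g}$ and $d=\operatorname{dist}(\cdot,\operatorname{supp}\nu)$.

*Step 1: smoothing.* Fix a smooth probability density $\rho$ supported in $[-1,1]$. For small $s>0$ let $W_s=\nu*\big(s^{-1}\rho(\cdot/s)\big)$, and let $\widetilde W_s$ be its conjugate function. Choose a smooth $\chi_s$ equal to $1$ on $\{d\le2s\}$ and to $0$ on $\{d\ge3s\}$, with $|\chi_s^{(l)}|\le C_ls^{-l}$. Uniformly in $s$,
$$|\chi_s^{(l)}|\le C_ld^{-l},\qquad|W_s^{(l)}|+|\widetilde W_s^{(l)}|\le C_ld^{-l-1}.\tag{13}$$
To check this for $\widetilde W_s$, differentiate the kernel where $d\ge2s$. Elsewhere use $\sum_n|n|^l|\widehat W_s(n)|\le C_ls^{-l-1}$.

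For $0\le k\le8$ define
$$\Gamma_{s,k}(x,y)=\overline{g(x)\,(1-e(y)\chi_s(x))^{8-k}\,(e(y)-e(2y))^k}\;\exp\!\big(-i\widetilde W_s(x)-iW_s(x)\cot\pi y\big).$$
We estimate its derivatives in two overlapping regions.

- On $\{d>s\}$ the cotangent term is absent. By (13), each differentiation costs at most a factor $Cd^{-2}$. Since $g$ vanishes to order $8$, the derivatives of order at most $3$ are $O(d^2)$.
- On $\{d<2s\}$ the expression under the bar is $g(x)e(ky)(1-e(y))^8$. Each differentiation costs at most $Cd^{-2}|\sin\pi y|^{-2}$. So the derivatives of order at most $3$ are $O(d^2\sin^2\pi y)$.

Thus $\Gamma_{s,k}$ extends to a function in $C^3(\mathbb T^2)$, with norm bounded independently of $s$.

As $s\to0$, $\Gamma_{s,0}(x,y)\to G(x)$ pointwise. By Arzelà–Ascoli the convergence holds in $C^2(\mathbb T^2)$. Fix $s$ such that $W_sm\in\mathcal O$ and
$$\|\Gamma_{s,0}-G\|_{A(\mathbb T^2)}<\varepsilon.\tag{14}$$
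From now on we omit $s$.

*Step 2: the new measure.* Let $\nu'=N^{-1}\sum_{j=0}^{N-1}W(j/N)\delta_{j/N}$. For large $N$ it is nonzero and lies in $\mathcal O$. It also satisfies (12), because $2\|W\|_\infty<\Lambda(1/N)$ for large $N$.

The function $Q(x,y)=(W(y)-W(x))\cot\pi(x-y)$ is smooth on $\mathbb T^2$, and $\int Q(x,y)\,dy=\widetilde W(x)$. The identity $N^{-1}\sum_j\cot\pi(x-j/N)=\cot\pi Nx$ gives
$$\widetilde{\nu'}(x)=W(x)\cot\pi Nx+\widetilde W(x)+R_N(x).$$
Here $R_N(x)=N^{-1}\sum_jQ(x,j/N)-\widetilde W(x)$ is the error of a Riemann sum. So $R_N\to0$ in $C^1(\mathbb T)$, and hence in $A(\mathbb T)$.

*Step 3: the new function.* Put
$$r_N=\sum_{n\ge N}\hat\chi(-n)z^{-n}\big(1+z^N+\dots+z^{(n-1)N}\big).$$
This function is smooth, and $\|r_N\|_{A(\mathbb T)}\le\sum_{n\ge N}n|\hat\chi(-n)|\to0$. The spectrum of $\chi-(1-z^N)r_N$ lies in $(-N,\infty)$. Therefore
$$D_N=1-z^N\chi+(z^N-z^{2N})r_N$$
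belongs to $C^\infty(\mathbb T)\cap H^2$. At each atom of $\nu'$ we have $z^N=\chi=1$, so $D_N=0$ there. Hence $\nu'$ and $g'=gD_N^8$ form an atomic pair.

By the binomial theorem,
$$G_{\nu',g'}(x)=e^{-iR_N(x)}\sum_{k=0}^8\binom8k\Gamma_k(x,Nx)\,\overline{r_N(x)}^{\,k}.$$
The map $\Gamma\mapsto\Gamma(x,Nx)$ is a contraction from $A(\mathbb T^2)$ to $A(\mathbb T)$. Since $R_N$ and $r_N$ tend to zero in $A(\mathbb T)$, (14) gives $\limsup_N\|G_{\nu',g'}-G\|_{A(\mathbb T)}<\varepsilon$. ∎

*Proof of Theorem D.* We first treat $Y=\{0\}$, with a measure of arbitrarily small mass. Let $\nu_0$ be a mass $c>0$ at $z=1$, and let $g_0=z(1-z)^8$. Then $f_0=P_+G_{\nu_0,g_0}\ne0$, since $S_{\nu_0}$ does not divide $(1-z)^8$. Let $\mathcal O_0$ be the set of positive measures of mass less than $2c$. Its weak-star closure is compact and metrizable.

By Lemma 8, choose inductively atomic pairs $(\nu_k,g_k)$, integers $N_k>k$ and open sets $\mathcal O_k\ni\nu_k$ such that:

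- $\overline{\mathcal O_k}\subset\mathcal O_{k-1}$ and $\operatorname{diam}\mathcal O_k<1/k$;
- every measure in $\mathcal O_k$ satisfies (12) with $N=N_k$;
- $f_k=P_+G_{\nu_k,g_k}$ satisfies $\|f_k-f_{k-1}\|_{A(\mathbb T)}<2^{-k-1}\|f_0\|_{A(\mathbb T)}$.

The second requirement can be met because the mass of a closed arc is weak-star upper semicontinuous.

Then $\nu_k$ converges to a measure $\nu_\infty\in\bigcap\mathcal O_k$, and $f_k$ converges in $\ell^1_A$ to some $f\ne0$. By Lemma 1, $\nu_\infty$ vanishes on $\Phi$-sets of measure zero.

Since $S_{\nu_k}\to e^{-H[\nu_\infty]}$ weakly in $H^2$, we have $f\perp z^ne^{-H[\nu_\infty]}$ for all $n\ge0$. By Beurling's theorem $f\in K_{S_\nu}$, where $\nu$ is the singular part of $\nu_\infty$. This $\nu$ has the required properties and has mass less than $2c$.

For $Y=\{a_i\}$, choose such measures $\nu^{(i)}$ so small that the singular measure of $S_{\nu^{(i)}}\circ\varphi_{-a_i}$ has mass at most $2^{-i}$. Let $\nu$ be the sum of these singular measures. It vanishes on $\Phi$-sets of measure zero. Moreover $S_{\nu^{(i)}}$ divides $S_\nu\circ\varphi_{a_i}$, so $K_{S_\nu\circ\varphi_{a_i}}\supset K_{S_{\nu^{(i)}}}$ contains a nonzero element of $\ell^1_A$. ∎
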